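# A short proof of the characterization of Monge–Ampère measures of finite weighted energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do Duc Thai and Duc-Viet Vu characterized, by an energy inequality, the Monge–Ampère measures of potentials of finite weighted energy on a compact Kähler manifold. We give a short proof of their theorem, including the case of big classes with prescribed singularities. Sufficiency follows by testing the inequality on the truncations of a single potential. Necessity follows from one inequality between distribution functions. The proof uses no approximation of the measure and no structure theory of the weighted energy classes. The method also gives a short proof of the later refinement by Darvas, Di Nezza and Lu.

## 1. The theorem

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big. For a $\theta$-psh function $v$, put $\theta_v=\theta+dd^cv$, and let $\mathrm{MA}(v)=\langle\theta_v^n\rangle$ be its non-pluripolar Monge–Ampère measure. Write $v\preceq w$ if $v\le w+C$ for some constant $C$.

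Fix a $\theta$-psh function $\phi$ of mass $V:=\mathrm{MA}(\phi)(X)>0$. Assume that it has *model type singularity*, that is, the same singularity type as
$$P[\phi]:=\big(\sup\{v\ \theta\text{-psh}: v\le 0,\ v\preceq\phi\}\big)^*.$$
Let $\mathcal E$ be the set of $\theta$-psh functions $v\preceq\phi$ with $\mathrm{MA}(v)(X)=V$. The *Kähler case* is $\theta=\omega$, $\phi=0$, $V=1$.

Fix a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$ and $h(\infty)=\infty$. Assume that, for some $M>0$,
$$h(ct)\le c^Mh(t)\qquad(c\ge1,\ t\ge0),\tag{1}$$
and put $\lambda=M/(M+1)$. For a $\theta$-psh function $v\le\phi$, set
$$f_v:=\phi-v\in[0,\infty],\qquad E(v):=\int_Xh(f_v)\,\mathrm{MA}(v).$$
The function $f_v$ is defined outside $\{\phi=-\infty\}$, which is a null set for every measure below. Call $v$ *normalized* if $\sup_X(v-\phi)=-1$, and put
$$\mathcal N:=\{v\in\mathcal E:\ v\text{ is normalized and }E(v)<\infty\}.$$

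**Theorem 1.** *Let $\mu$ be a positive Borel measure on $X$ with $\mu(X)=V$ and $\mu\{\phi=-\infty\}=0$. The following are equivalent.*

**(a)** *$\mu=\mathrm{MA}(u)$ for some $u\in\mathcal N$.*

**(b)** *There is $A>0$ such that $\int_Xh(f_v)\,d\mu\le A\big(E(v)^\lambda+1\big)$ for all $v\in\mathcal N$.*

*In particular, the set of measures satisfying (a) is convex.*

This contains both main results of Do and Vu [DV, Theorems 1.1 and 1.3], with the same exponents. Their weights are increasing functions $\chi$ with $\chi(0)=0$ and $\chi(-\infty)=-\infty$, and we take $h(t)=-\chi(-t)$.

- If $\chi\in\mathcal W^-$, that is, $\chi$ is convex, then $h$ is concave. So (1) holds with $M=1$, and $\lambda=1/2$.
- If $\chi\in\mathcal W_M^+$, that is, $\chi$ is concave and $|t\chi'(t)|\le M|\chi(t)|$ for $t<0$, then $t^{-M}h(t)$ is nonincreasing. This is (1).

By (1), $h(t+c)\le2^M(h(t)+h(c))$. Hence adding a constant to a potential does not affect the finiteness of the integrals above, and $\mathcal N$ is their class $\mathcal E_\chi(\theta,\phi)$ up to additive constants.

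In the Kähler case, the two assumptions on $\mu$ say only that it is a probability measure. In general they are implicit in [DV] and explicit in [DDL4]. Both follow from (a), and the second is needed for the integral in (b) to be defined.

### Previous work

For power weights, the range of the Monge–Ampère operator was described by Cegrell [Ce] on domains and by Guedj and Zeriahi [GZ2] on compact Kähler manifolds.

Do and Vu [DV] treated all weights in $\mathcal W^-\cup\mathcal W_M^+$. For (a)⇒(b), they regularize the weight and prove mixed energy inequalities by integration by parts. In big classes this requires an integration by parts formula for relative non-pluripolar products. For (b)⇒(a), they follow Cegrell's scheme:

1. Write $\mu$ as a density times a measure dominated by capacity.
2. Solve a sequence of approximate equations.
3. Show that the solutions have finite, and then uniformly bounded, energy.
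4. Pass to the limit, using quasi-monotonicity and semicontinuity of the energy and a convergence theorem for Monge–Ampère measures.

The strongest result, and the simplest earlier proof I know, are due to Darvas, Di Nezza and Lu [DDL4, Chapter 6]. They work under (1) with $M\ge1$ and develop the required theory of $\mathcal E_\chi$ from the comparison principle. They also show that (b) can be weakened to integrability, answering a question of [GZ2].

### What is new

The contribution is the proof.

- For (b)⇒(a), all four steps above are removed. We take the classical full mass solution of $\mathrm{MA}(u)=\mu$. On its truncations the left side of (b) *equals* the energy, so (b) bounds that energy at once.
- For (a)⇒(b), the mixed energy inequalities are replaced by the single inequality (5) below, which does not involve the weight.
- Section 5, which is not needed for Theorem 1, obtains the refinement of [DDL4] from one explicit test function.

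Several ingredients are borrowed. The identity for truncations appears in the proof of [GZ2, Proposition 1.4], where it is used in the opposite direction. The comparison of sublevel sets follows [GZ2, Proposition 2.5]. The idea of optimizing a scaling parameter comes from [DV]. Estimate (3), and the use of the comparison principle in place of integration by parts, are as in [DDL4].

## 2. Standard facts

We use the following published results. None of these statements involves a weight or an energy.

**(F1) Non-pluripolar products** [BEGZ, §1]. They are positive, symmetric and multilinear, and they do not charge pluripolar sets. They are also local in the plurifine topology. In particular, if two $\theta$-psh functions agree on a set $\{p<q\}$, with $p,q$ quasi-psh, then their Monge–Ampère measures agree on that set.

**(F2) Monotonicity of mass** [WN, Theorem 1.2]. If $v\preceq w$, then $\mathrm{MA}(v)(X)\le\mathrm{MA}(w)(X)$. In particular, $v\in\mathcal E$ and $v\preceq w\preceq\phi$ imply $w\in\mathcal E$.

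**(F3) Full mass solutions** ([GZ2, Theorem A] in the Kähler case, [DDL2, Theorem 4.7] in general). A positive measure of mass $V$ that does not charge pluripolar sets equals $\mathrm{MA}(u)$ for some $u\in\mathcal E$.

**(F4) Josefson's theorem.** Every pluripolar set $Z$ lies in $\{w=-\infty\}$ for some $\theta$-psh function $w\le\phi$.

In the Kähler case this is in [GZ1]. In general, [BBGZ, Corollary 2.11] gives a $\theta$-psh $w_0\le0$ with $w_0=-\infty$ on $Z$. Since $V>0$, [DDL3, Lemma 4.3] gives $\delta\in(0,1)$ and a $\theta$-psh $w_1$ with $(1-\delta)w_1+\delta V_\theta\le\phi$, where $V_\theta$ is the largest nonpositive $\theta$-psh function. Take $w=(1-\delta)w_1+\delta w_0$.

**(F5) Two bounds.** We have $\mathrm{MA}(P[\phi])\le C\omega^n$ for some $C$ [DDL1, Theorem 3.8]; this is trivial in the Kähler case. For each $p>0$, the integrals $\int_X|v|^p\omega^n$ are uniformly bounded over all $\theta$-psh $v$ with $\sup_Xv=-1$ (see [GZ3]).

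Fact (F3) says nothing about the energy of the solution for a given weight, which is the issue in Theorem 1. Do and Vu quote it as known and use it in the big case. They remark that the arguments behind it do not seem to yield their characterization. In the Kähler case their scheme reproves (F3) from the case of measures dominated by capacity; we do not reprove it.

Facts (F1) and (F2) give the usual **comparison principle**:
$$\mathrm{MA}(v)\{u<v\}\le\mathrm{MA}(u)\{u<v\}\qquad(u,v\in\mathcal E).\tag{2}$$
Indeed, for $\delta>0$ the function $\max(u,v-\delta)$ has mass $V$. By locality,
$$\mathrm{MA}(v)\{u<v-\delta\}\le V-\mathrm{MA}(u)\{u>v-\delta\}\le\mathrm{MA}(u)\{u<v\}.$$
Now let $\delta\to0$.

## 3. Proof of (b)⇒(a)

For a normalized $\theta$-psh function $w$ and $k\ge1$, put $w^{(k)}=\max(w,\phi-k)$. This function is normalized, it has the singularity type of $\phi$, and $f_{w^{(k)}}=\min(f_w,k)$. So by (F2), $w^{(k)}\in\mathcal N$ and $E(w^{(k)})\le Vh(k)$.

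Let $Z$ be a pluripolar Borel set. By (F4) there is a normalized $w$ equal to $-\infty$ on $Z$. Applying (b) to $w^{(k)}$ gives
$$h(k)\,\mu(Z)\le A\big(V^\lambda h(k)^\lambda+1\big).$$
Since $\lambda<1$ and $h(k)\to\infty$, we get $\mu(Z)=0$. By (F3), $\mu=\mathrm{MA}(u)$ for some normalized $u\in\mathcal E$.

The measures $\mathrm{MA}(u^{(k)})$ and $\mu$ agree on $\{f_u<k\}$ by locality, and both have mass $V$. They therefore give the same mass to $\{f_u\ge k\}$, where $f_{u^{(k)}}$ is constant. This proves the equality in
$$E(u^{(k)})=\int_Xh(f_{u^{(k)}})\,d\mu\le A\big(E(u^{(k)})^\lambda+1\big),$$
and the inequality is (b). Each $E(u^{(k)})$ is finite and $\lambda<1$, so these numbers are bounded independently of $k$. By monotone convergence,
$$E(u)=\lim_{k\to\infty}\int_Xh(\min(f_u,k))\,d\mu=\lim_{k\to\infty}E(u^{(k)})<\infty.\qquad\blacksquare$$

## 4. Proof of (a)⇒(b)

**The reference potential.** We may assume that $\phi=P[\phi]$, as is already true in the Kähler case. Indeed, suppose $|\phi-P[\phi]|\le B$. Replacing $\phi$ by $P[\phi]$ does not change $\mathcal E$. After renormalizing $v$, it changes $f_v$ by at most $2B$. The old and the new $f_v$ are both at least $1$, so by (1), $h(f_v)$ changes by a factor of at most $(1+2B)^M$ in either direction. Thus (a) and (b) are unaffected.

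Every $\theta$-psh $v\preceq\phi$ now satisfies $v-\sup_Xv\le\phi\le0$. So a normalized $v$ has $\sup_Xv=-1$ and $1\le f_v\le|v|$. By (1) and (F5),
$$\int_Xh(f_v)\,\mathrm{MA}(\phi)\le Ch(1)\int_X|v|^M\omega^n\le C_0,\tag{3}$$
with $C_0$ independent of $v$.

**Distribution functions.** Let $\mu=\mathrm{MA}(u)$ with $u\in\mathcal N$. Let $v\in\mathcal E$ be normalized, and let $t>0$ and $0<\varepsilon\le1$. Put
$$v_\varepsilon:=(1-\varepsilon)\phi+\varepsilon v=\phi-\varepsilon f_v.$$
Since $v\le v_\varepsilon\le\phi$, we have $v_\varepsilon\in\mathcal E$. By multilinearity,
$$\mathrm{MA}(v_\varepsilon)\le\mathrm{MA}(\phi)+\varepsilon\sum_{j=1}^n\binom nj\langle\theta_v^j\wedge\theta_\phi^{n-j}\rangle\le\mathrm{MA}(\phi)+2^n\varepsilon\,\mathrm{MA}(v_{1/2}).$$
Evaluate this on $\{f_v>t\}=\{v<v_{1/2}-t/2\}$ and apply (2) to the last term:
$$\mathrm{MA}(v_\varepsilon)\{f_v>t\}\le\mathrm{MA}(\phi)\{f_v>t\}+2^n\varepsilon\,\mathrm{MA}(v)\{f_v>t\}.\tag{4}$$

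The set $U=\{v_\varepsilon<u-\varepsilon t\}=\{f_v>t+f_u/\varepsilon\}$ satisfies
$$\{f_v>2t\}\setminus\{f_u>\varepsilon t\}\subset U\subset\{f_v>t\},$$
and $\mu(U)\le\mathrm{MA}(v_\varepsilon)(U)$ by (2). Together with (4), this gives
$$\mu\{f_v>2t\}\le\mu\{f_u>\varepsilon t\}+\mathrm{MA}(\phi)\{f_v>t\}+2^n\varepsilon\,\mathrm{MA}(v)\{f_v>t\}.\tag{5}$$

**Integration.** Let $v\in\mathcal N$. Integrate (5) against the Stieltjes measure $dh(t)$, using $\int_0^\infty\nu\{F>t\}\,dh(t)=\int_Xh(F)\,d\nu$. By (1) and (3),
$$2^{-M}\int_Xh(f_v)\,d\mu\le\int_Xh(f_v/2)\,d\mu\le\varepsilon^{-M}E(u)+C_0+2^n\varepsilon E(v).$$
Take $\varepsilon=(1+E(v))^{-1/(M+1)}$. Then $\varepsilon^{-M}$ and $\varepsilon E(v)$ are both at most $(1+E(v))^\lambda\le1+E(v)^\lambda$. So (b) holds with
$$A=2^M\big(E(u)+C_0+2^n\big).$$

Finally, (b) and the two assumptions on $\mu$ are preserved by convex combinations of measures. This completes the proof of Theorem 1. $\blacksquare$

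## 5. Complement: integrability suffices

**Theorem 2** (Darvas–Di Nezza–Lu [DDL4]). *Conditions (a) and (b) are also equivalent to:*

**(c)** *$\int_Xh(f_v)\,d\mu<\infty$ for all $v\in\mathcal N$.*

Clearly (b) implies (c). For the converse, assume $\phi=P[\phi]$ as in Section 4, and keep the notation $w_\varepsilon=(1-\varepsilon)\phi+\varepsilon w$.

**Lemma.** *Assume (c). Let $w$ be a normalized $\theta$-psh function and put $f=f_w$. Suppose there is a constant $K$ such that*
$$V-\mathrm{MA}(w_\varepsilon)\{f\le t\}\le\mathrm{MA}(\phi)\{f>t\}+K\varepsilon\,\mu\{f>t\}\qquad(t>0,\ 0<\varepsilon\le1).\tag{6}$$
*Then $\int_Xh(f)\,d\mu<\infty$.*

*Proof.* Suppose the integral is infinite, and put $\varepsilon_j=2^{-j}$ for $j\ge0$. Choose inductively $0=t_0<t_1<\cdots$ and a continuous function $G$, with $G(0)=0$ and slope $\varepsilon_j$ on $[t_j,t_{j+1}]$, such that
$$\int_{t_j}^{t_{j+1}}\mu\{f>t\}\,d(h\circ G)(t)=1.\tag{7}$$
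To see that $t_{j+1}$ exists, continue $G$ beyond $t_j$ with slope $\varepsilon_j$. Then $h(G(t))\ge h(\varepsilon_jt)\ge\varepsilon_j^Mh(t)$. So the integral over $[t_j,T]$, which is continuous in $T$, tends to infinity with $T$.

Summing (7) gives $j\le Vh(G(t_j))$, so $t_j\ge G(t_j)\to\infty$. Write $G(t)=\varepsilon_jt+c_j$ on $[t_j,t_{j+1}]$. By concavity, $G(t)=\min_j(\varepsilon_jt+c_j)$. Put
$$v=\phi-G(f),\qquad \psi_j=\max_{i\le j}\,(w_{\varepsilon_i}-c_i),$$
with $v=-\infty$ where $\phi=-\infty$. Then $\psi_j=v$ on $\{f<t_{j+1}\}$, and $\psi_j=w_{\varepsilon_j}-c_j$ on $\{f>t_j\}$. Moreover, $\psi_j$ and $w_{\varepsilon_j}$ have the same singularity type, hence the same mass.

The function $v\ge w$ is the decreasing limit of $\max(\psi_j,\phi-G(t_{j+1}))$, so it is $\theta$-psh. Since $w_{\varepsilon_j}\preceq v\le\phi$, its mass is at least $(1-\varepsilon_j)^nV$ for every $j$. Thus $v\in\mathcal E$.

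For $t_j<t<t_{j+1}$ we have
$$\mathrm{MA}(v)\{f\le t\}=\mathrm{MA}(\psi_j)\{f\le t\}=\mathrm{MA}(w_{\varepsilon_j})\{f\le t\}.$$
The first equality is locality on $\{f<t_{j+1}\}$. The second follows from locality on $\{f>t_j\}$ and the equality of masses. So (6) gives
$$\mathrm{MA}(v)\{f>t\}\le\mathrm{MA}(\phi)\{f>t\}+K\varepsilon_j\,\mu\{f>t\}.$$
Integrate against $d(h\circ G)$. Using $G(f)\le f$, (3) and (7), we get
$$E(v)\le C_0+K\sum_j\varepsilon_j<\infty.$$
But $\int_Xh(f_v)\,d\mu=\infty$ by (7). After adding a constant to $v$, this contradicts (c). $\blacksquare$

*Proof of (c)⇒(a).* Suppose that $\mu(Z)>0$ for a pluripolar Borel set $Z$, and take a normalized $w$ equal to $-\infty$ on $Z$. We have $\mathrm{MA}(w_\varepsilon)\ge(1-n\varepsilon)\mathrm{MA}(\phi)$ and $\mu\{f_w>t\}\ge\mu(Z)$. So (6) holds with $K=nV/\mu(Z)$. The lemma gives $h(f_w)\in L^1(\mu)$, which is impossible because $f_w=\infty$ on a set of positive measure.

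By (F3), therefore, $\mu=\mathrm{MA}(u)$ for a normalized $u\in\mathcal E$. Inequality (4) was proved for every normalized element of $\mathcal E$. Applied to $u$, it is (6) for $w=u$ with $K=2^n$. The lemma gives $E(u)<\infty$. $\blacksquare$
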